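# Can broken Poincaré invariance solve the cosmological constant problem?

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Weinberg's no-go theorem for the cosmological constant assumes that all fields are constant. Beane's pseudo-symmetry does not remove the tuning while this assumption stands, and self-tuning models abandon it. Here the assumption is replaced by stability. In any local quantum field theory whose smeared energy density is bounded below, a state that is compatible with flat space, and is not dominated by rare fluctuations, is shown to be stationary and homogeneous on average. Its vacuum energy cannot be adjusted continuously by local operations. No Lagrangian, weak coupling or symmetry of the state is assumed. Under scale-free hypotheses the state is exactly Poincaré invariant. With ordinary short-distance behavior and finite wall tensions, at most one value of the bare cosmological constant then admits flat space.

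---

Space is nearly flat, although every known particle contributes to the energy of the vacuum. An attractive explanation would be that some field adjusts itself until the total vanishes. Weinberg showed that this requires fine-tuning, provided that the fields settle to constants [1]. Beane proposed to avoid the tuning with a pseudo-symmetry, a transformation that acts on couplings as well as fields [2]. Others have let the fields depend on space or time while the metric stays flat [3,4].

The most general obstruction we know to the second strategy is due to Niedermann and Padilla [5]. It assumes linear coupling to sources and a Lorentz invariant spectral representation, and it uses solar system data. It leaves open nonlinear mechanisms and media that break Lorentz invariance, and a self-tuning superfluid of the latter kind has been constructed as an effective theory [6]. A related question concerns framids, hypothetical states that break boosts but have the stress tensor of a vacuum [7]. A recent review describes them as not rigorously excluded [8].

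In this letter we prove a no-go theorem that covers nonlinear and Lorentz-violating states. Matter is treated exactly, and gravity through the semiclassical Einstein equation. Two earlier ideas are close to ours. Ref. 7 notes that framids are on the verge of violating the null energy condition, while their stress tensor is linear in the Goldstone fields. Fewster and Verch showed that quantum energy inequalities lead to passive states and ground states [9]. Our states need not be anywhere near the lowest energy. What makes this possible is that the Poincaré charges can be written without the trace of the stress tensor, so the vacuum energy drops out of them.

We begin with Beane's toy model. Its dilaton potential is

$$
V(\phi)=e^{4\phi}\left[\Delta_0+\phi\Delta_1+e^{-\phi}\Delta_2\right], \tag{1}
$$

where we take $\Delta_1,\Delta_2>0$. The pseudo-symmetry is

$$
\phi\to\phi+a,\qquad g_{\mu\nu}\to e^{-2a}g_{\mu\nu},\qquad \Delta_0\to\Delta_0-a\Delta_1,\qquad \Delta_2\to e^a\Delta_2 . \tag{2}
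$$

It leaves $J=\Delta_0/\Delta_1+\ln(\Delta_2/\Delta_1)$ unchanged, and it is an invariance of $\sqrt{-g}\,V$ for every $J$. A constant flat solution needs $V=V'=0$, which gives $J=-1$. The constraint $\langle T^\mu_\mu\rangle=0$ imposed in Ref. 2 is therefore the usual tuning.

One might instead let the dilaton move along the orbit of Eq. (2). With a canonical kinetic term, an observer of four-velocity $v$ measures the energy density[^1]

$$
T_{\mu\nu}v^\mu v^\nu=M^2(v\cdot\partial\phi)^2+\tfrac12M^2(\partial\phi)^2+V . \tag{3}
$$

Flat space requires the same value for every $v$, so $\partial_\mu\phi=0$. Fast observers detect any motion of the field.

We now show that this conclusion depends neither on the form of Eq. (3) nor on the classical approximation. Consider a Poincaré covariant quantum field theory with a hermitian, symmetric, conserved stress tensor. As usual, $T_{\mu\nu}$ commutes with all fields at spacelike separation, and its charges generate their Poincaré transformations. A state is any positive normalized functional $\langle\cdot\rangle$ on polynomials in the smeared fields whose correlation functions are distributions. It is represented by a vector $\Omega$ in the Hilbert space that the fields generate from it. For a hermitian operator $X$, write $\sigma(X)$ for its standard deviation and $\kappa(X)=\langle(X-\langle X\rangle)^3\rangle$.

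Let $\Lambda$ be the bare vacuum energy. Minkowski space solves the Einstein equation when

$$
\langle T_{\mu\nu}(x)\rangle=-\rho\,\eta_{\mu\nu},\qquad \rho=-\Lambda . \tag{4}
$$

We call such a state *flat*. Self-tuning requires a family of flat states in which $\rho$ varies. We make two hypotheses.

**(I)** *The smeared energy density is bounded below.* In every inertial coordinate system, and for all smooth real $g$ supported in $|x^\mu|\le1$,

$$
\int d^4x\,g^2\,T_{00}\ \ge\ -C\|g\|^2 \tag{5}
$$

as an operator inequality. Here $\|g\|$ is the supremum of $g$ and its derivatives up to some fixed order.

This is a quantum energy inequality at a single scale, with an arbitrary constant. For free minimally coupled scalar, Dirac, Maxwell and Proca fields, it follows from the known bounds [10]

$$
\int dt\,g^2\,T_{00}\ \ge\ -c\int dt\,(\partial_t^2g)^2, \tag{6}
$$

where $c$ is a pure number.

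To state the second hypothesis, fix one reference frame. For $R\ge1$, let $x'$ be inertial coordinates, with any origin, whose Doppler factor relative to that frame is at most $R$. Let $v$ have Doppler factor at most $R$ relative to $x'$. For a fixed smooth real $g$ of compact support, define the average

$$
\epsilon=R^{-4}\int d^4x'\,g(x'/R)^2\,T_{\mu\nu}v^\mu v^\nu . \tag{7}
$$

**(II)** *These averages are not dominated by rare events.* For each $g$ there is a constant $S$ such that all of them obey

$$
\kappa(\epsilon)\le S\,[\sigma(\epsilon)+1]^3 . \tag{8}
$$

This restricts the skewness of the fluctuations but allows them any size. Gaussian fluctuations satisfy it. So does a Poisson gas of any density whose particles have energy at most $E$. Each particle contributes at most $CE$ to $\epsilon$, so that $\kappa\le CE\sigma^2$.

The argument has three steps. The first is to show that, in a flat state, none of these observers sees large fluctuations. In the rest frame of $v$, the function $g(x'/R)$ has derivatives bounded independently of $R$, and its support meets $O(R^4)$ unit cubes. Insert a partition of unity $\sum_{j\in\mathbb Z^4}\chi(x-j)^2=1$ in that frame, and apply Eq. (5) to each term. This gives $\epsilon\ge-C$.

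By Eq. (4), $\langle\epsilon\rangle=\rho\int g^2$ for every observer. Hence $Y=\epsilon-\langle\epsilon\rangle\ge-d$ for a constant $d\ge1$. For real $\lambda$,

$$
0\le\langle(Y-\lambda)(Y+d)(Y-\lambda)\rangle=\kappa+d\sigma^2-2\lambda\sigma^2+\lambda^2d . \tag{9}
$$

Taking $\lambda=\sigma^2/d$ gives the classical moment inequality $\sigma^4\le d\kappa+d^2\sigma^2$. If $\sigma\ge d$, Eq. (8) bounds the right side by $(8S+1)d\sigma^3$. In all cases, therefore,

$$
\sigma(\epsilon)\le(8S+1)\,d . \tag{10}
$$

The second step converts this into a bound on the trace-free part of the stress tensor. For a fixed smooth, real, compactly supported, symmetric and *trace-free* $f^{\mu\nu}$, let

$$
T_R[f]=\int d^4x'\,f^{\mu\nu}(x'/R)\,T_{\mu\nu} . \tag{11}
$$

A quadratic form that vanishes on all null vectors is proportional to $\eta$. We can therefore choose nine null vectors $k_a=(1,\mathbf n_a)$ such that the $k_a^\mu k_a^\nu$ form a basis of trace-free symmetric tensors. In the primed frame put $u=(1,\mathbf 0)$ and

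$$
v_a=\frac R2(1,\mathbf n_a)+\frac1{2R}(1,-\mathbf n_a),\qquad
\tau_a^{\mu\nu}=\frac4{R^2}\left(v_a^\mu v_a^\nu-u^\mu u^\nu\right). \tag{12}
$$

The $v_a$ are unit vectors with Doppler factor $R$. The $\tau_a$ are trace-free and tend to $k_ak_a$. For $R\ge R_0$ they thus form a basis, in which any fixed trace-free tensor has bounded coefficients.

Each component $F$ of $f$ is a difference of squares, $F=\frac14(F+\chi)^2-\frac14(F-\chi)^2$, where $\chi$ is a cutoff equal to one on its support. So $T_R[f]$ is a sum of a fixed number of the averages in Eq. (7), with coefficients $O(R^2)$. Since $\sigma$ obeys the triangle inequality,

$$
\sigma(T_R[f])\le CR^2\qquad(R\ge R_0). \tag{13}
$$

The third step expresses the Poincaré charges in the form of Eq. (11). As in unimodular gravity, we use volume-preserving vector fields. Let $\xi$ be a Killing vector, homogeneous of degree $q=0$ for a translation or $q=1$ for a Lorentz transformation. Let $h(t)$ rise smoothly from $0$ at $t\le-1$ to $1$ at $t\ge1$, and define

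$$
\zeta^\mu=\frac1{q+3}\,\partial_\nu\!\left[h(t)\left(\xi^\mu x^\nu-\xi^\nu x^\mu\right)\right]
=h\xi^\mu+\frac{\dot h}{q+3}\left(\xi^\mu t-\xi^0x^\mu\right). \tag{14}
$$

Antisymmetry gives $\partial_\mu\zeta^\mu=0$. Thus $\partial^{(\mu}\zeta^{\nu)}$ is trace-free, and it vanishes for $|t|\ge1$. Let $f_\xi^{\mu\nu}$ be this tensor multiplied by a spatial cutoff, equal to one near $|x^i|\le3$ and supported in $|x^i|\le4$.

If $X$ is localized in $|x^\mu|\le1$, its infinitesimal transformation is, up to a sign convention,

$$
\delta_\xi X=\int d^4x\,\dot h\,\xi_\nu\,i[T^{0\nu},X]=\int d^4x\,\partial_\mu(h\xi_\nu)\,i[T^{\mu\nu},X]. \tag{15}
$$

For $|t|\le1$ the commutator is supported in $|x^i|\le3$. Since $\zeta-h\xi$ vanishes for $|t|\ge1$, conservation lets us replace $h\xi$ by $\zeta$, and the cutoff has no effect. Rescaling the construction, we find that for every $X$ localized in $|x'^\mu|\le R$,

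$$
\delta_\xi X=iR^{\,q-1}\big[T_R[f_\xi],X\big]. \tag{16}
$$

We can now derive Weinberg's assumption.

**Theorem 1.** *Let a flat state obey (I) and (II). For each $\mathbf j\in\mathbb Z^3$, let $X_{\mathbf j}$ be any hermitian operator with $\sigma(X_{\mathbf j})\le1$, localized in a cube of fixed half-width $r$ about $(0,\mathbf j)$. Then, summing over any cube of $n^3$ sites with $n\ge2$,*

$$
\frac1{n^3}\sum_{\mathbf j}\big|\langle\partial_\mu X_{\mathbf j}\rangle\big|\le\frac C{\sqrt{\ln n}} . \tag{17}
$$

*If the state is spatially homogeneous, strictly or up to an internal symmetry, it is exactly invariant under all four translations.*

To prove this, enlarge $r$ to an integer with $2r\ge R_0$. Consider one row of sites along the $x$ axis, and let $D=\partial_t+\partial_z$. By changing signs of the $X_j$ we may assume that $c_j=\langle DX_j\rangle\ge0$. For a block $B$ of $n$ consecutive sites, let $X_B$ and $c_B$ be the averages of $X_j$ and $c_j$ over $B$. Put the origin at the center of $B$ and boost along $z$:

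$$
t'+z'=(t+z)/n,\qquad t'-z'=n(t-z),\qquad D=\frac1n(\partial_{t'}+\partial_{z'}). \tag{18}
$$

The block lies in the primed cube with $R=2rn$, and the Doppler factor $n$ is less than $R$. Eqs. (13) and (16) give

$$
DX_B=i[P_B,X_B],\qquad P_B=\frac{T_R[f]}{nR},\qquad \sigma(P_B)\le \frac{CR}{n}=2rC . \tag{19}
$$

The boost has made the bound independent of the size of the block.

The operator $P_B$ is localized in $|t+z|\le10rn^2$, $|t-z|\le10r$, $|x|\le8rn$. Between this region and any cube of the row, $|\Delta t^2-\Delta z^2|\le(12rn)^2$. Set $b=44r$, and let $B'$ be the block displaced from $B$ by $b/2$ block lengths in either direction. Its distance from the region along $x$ exceeds $12rn$, so $X_{B'}$ commutes with $P_B$. Writing $\psi_B=(X_B-\langle X_B\rangle)\Omega$, the uncertainty relation gives

$$
c_B=\langle i[P_B,X_B-X_{B'}]\rangle\le C\,\|\psi_B-\psi_{B'}\| . \tag{20}
$$

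No clustering has been assumed, so the right side need not be small at a given scale. It must, however, be small at some scale. Take a row of $b^K$ sites and divide it into blocks of length $b^m$, for $m=0,\dots,K$. Let $A_m$ be the mean of $\|\psi_B\|^2$ at level $m$. The vector $\psi_{\hat B}$ of a parent block is the mean of those of its $b$ children. The mean of $\|\psi_B-\psi_{\hat B}\|^2$ at level $m$ is therefore $A_m-A_{m+1}$.

Pair each child with the one $b/2$ places away in the same parent, and average Eq. (20) over the level. The mean $\bar c$ of the $c_j$ then obeys

$$
\bar c^{\,2}\le4C^2\,(A_m-A_{m+1}),\qquad m=0,\dots,K-1 . \tag{21}
$$

Summing over $m$ and using $A_0\le1$ gives $\bar c\le2C/\sqrt K$.

A cube is a union of rows, and the same argument applies to each $\partial_t\pm\partial_i$, using rows perpendicular to $x^i$. This proves Eq. (17) for $n=b^K$. For other $n$, embed the cube in one of the next such size and set $X_{\mathbf j}=0$ on the added sites.

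Finally, in a homogeneous state, let the $X_{\mathbf j}$ be translates of a single $X$, combined with the compensating internal transformations. All terms in Eq. (17) are then equal, so $\langle\partial_\mu X\rangle=0$ for every local $X$. This completes the proof.

Could the vacuum energy still adjust itself among stationary states? Consider a family of flat states with a parameter $s$. There are two natural ways for it to be generated.

The first is by local unitary operations, such as shifting a field. Then

$$
\frac{d\langle A\rangle}{ds}=\sum_{\mathbf j}\langle i[X_{\mathbf j},A]\rangle , \tag{22}
$$

with $X_{\mathbf j}$ as in Theorem 1.

The second includes irreversible changes, such as heating. Define the quantum Fisher information $\mathcal I_R$ [11] as the least number for which $|d\langle A\rangle/ds|^2\le\mathcal I_R\,\sigma(A)^2$ for all hermitian $A$ in $|x^\mu|\le R$. For ordinary thermodynamic parameters it is extensive, $\mathcal I_R\sim R^3$. Also let

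$$
\varrho_R=-\frac1{4R^4}\int d^4x\,\gamma(x/R)\,T^\mu_\mu , \tag{23}
$$

where $\gamma$ is smooth, supported in $|x^\mu|\le1$, and has unit integral. Then $\langle\varrho_R\rangle=\rho$. We say that the vacuum energy is *definite* if $\sigma(\varrho_R)\to0$, which excludes statistical mixtures of different values of $\rho$.

**Theorem 2.** *At any member of the family that obeys (I) and (II), $d\rho/ds=0$ if either (a) Eq. (22) holds, or (b) the vacuum energy is definite and $\mathcal I_R=o(R^4)$.*

For (a), take $A=\int d^4x\,\dot h(t)\sum_{\mathbf j}\chi(\mathbf x-\mathbf j)\,T_{00}$. Here the translates of the smooth compactly supported function $\chi$ form a partition of unity, and the sum runs over a cube of $n^3$ sites. The left side of Eq. (22) is $n^3d\rho/ds$.

On the right, the interior sites give $\pm\langle\partial_tX_{\mathbf j}\rangle$, whose sum is $o(n^3)$ by Eq. (17). Each of the $O(n^2)$ operators near the surface fails to commute with only a bounded number of terms of $A$. These terms have bounded $\sigma$, by Eq. (10) at $R=1$, since their weights are differences of squares. The surface thus contributes $O(n^2)$, and $d\rho/ds=0$.

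For (b), the function $\gamma(x)-\gamma(x/2)/16$ has zero integral. It therefore equals $\partial_\mu W^\mu$ for some smooth $W$ of compact support. By conservation,

$$
\varrho_R-\varrho_{2R}=R^{-4}\,T_R[f],\qquad f^{\mu\nu}=\partial^{(\mu}W^{\nu)}-\tfrac14\eta^{\mu\nu}\,\partial\cdot W . \tag{24}
$$

Applying Eq. (13) at $R,2R,4R,\dots$ and summing gives $\sigma(\varrho_R)\le C/R^2$. Hence $|d\rho/ds|\le C\sqrt{\mathcal I_R}/R^2\to0$, as claimed.

Theorem 1 allows inhomogeneities of zero density, and it says nothing about boosts. Both can be treated if the hypotheses hold in scale-free form. For fixed $g$ and $v$, consider the dimensionless operator

$$
N=\int d^4x\,g(x/R)^2\left(T_{\mu\nu}v^\mu v^\nu+\tfrac14T^\mu_\mu\right). \tag{25}
$$

The bracket is three quarters of the enthalpy density (energy density plus mean pressure) seen by $v$. Assume, for each $g$ and $v$ and uniformly in $R\ge1$,

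$$
\textbf{(I′)}\quad N\ge-C,\qquad\qquad\textbf{(II′)}\quad\kappa(N)\le S\,[\sigma(N)+1]^3 . \tag{26}
$$

For a traceless stress tensor, (I′) is the spacetime-averaged weak energy condition advocated in Ref. 12. For Maxwell and massless Dirac fields it follows from Eq. (6). For a minimally coupled free scalar, $T_{\mu\nu}k^\mu k^\nu$ obeys a bound of the form of Eq. (6) for each null $k$ [13], and averaging over directions gives (I′).

**Theorem 3.** *A flat state that obeys (I′) and (II′) is exactly Poincaré invariant.*

Here $\langle N\rangle=0$, so the argument of Eqs. (9) and (10) gives $\sigma(N)\le C$. The tensors $v^\mu v^\nu+\frac14\eta^{\mu\nu}$ span the trace-free tensors, because their differences include multiples of the $\tau_a$. Thus Eq. (13) improves to $\sigma(T_R[f])\le C$. Eq. (16) now gives $|\langle\partial_\mu X\rangle|\le C\sigma(X)/R$ for every local $X$ and all large $R$. So the state is translation invariant.

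Let $U$ be the unitary operator of a unit spatial translation, with $U\Omega=\Omega$, and let $\bar X_n=n^{-1}\sum_{j=0}^{n-1}U^jXU^{-j}$. A translated Lorentz generator differs from the original by a translation generator. Hence $\langle\delta_\xi\bar X_n\rangle=\langle\delta_\xi X\rangle$ for $q=1$.

Choose $R$ so that the cube contains $\bar X_n$. Then choose $l$ so that $U^l\bar X_nU^{-l}$ commutes with $T_R[f_\xi]$. As in Eq. (20),

$$
|\langle\delta_\xi X\rangle|\le C\,\|(1-U^l)\bar X_n\Omega\| . \tag{27}
$$

By the mean ergodic theorem, $\bar X_n\Omega$ converges to a $U$-invariant vector. The right side therefore tends to zero uniformly in $l$, which proves Theorem 3.

A Poincaré invariant state could still have excitations of negative energy. These are excluded by two ordinary short-distance assumptions:

1. In each two-point function, the spectral weight in the region $p^0<-|\mathbf p|/2$ falls faster than any power at large momentum, as it does in a Hadamard state.
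2. The vectors created from $\Omega$ by single smeared local fields, composite or elementary, span a dense subspace. This expresses completeness of the operator product expansion. Each field belongs to a finite Lorentz multiplet.

To see this, let $\mu$ be the spectral measure of one multiplet, summed over its components. Let $\mathcal K$ be a compact set on which $p^0+\mathbf n\cdot\mathbf p<0$ for some unit vector $\mathbf n$. A boost of large rapidity $\theta$ along $\mathbf n$ carries $\mathcal K$ to a set $\mathcal K_\theta$ in the region of the first assumption, at momenta of order $e^\theta$. Covariance gives

$$
\mu(\mathcal K)\le Ce^{\alpha\theta}\mu(\mathcal K_\theta)\longrightarrow0, \tag{28}
$$

where $\alpha$ depends only on the multiplet. Such sets cover the exterior of the closed forward cone. By the second assumption, the Hamiltonian is then nonnegative on the whole Hilbert space.

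Now suppose that two such states have $\rho'<\rho$. Suppose also that they can be joined by a wall of finite tension, meaning that a ball of the second can be created in the first at an energy cost $(\rho'-\rho)\frac{4\pi}3R^3+o(R^3)$. As in Coleman's argument [14], this cost is negative for large $R$, which is impossible. Hence:

**Corollary.** *Flat states that obey (I′), (II′) and the two short-distance assumptions are vacua. If they can be joined by walls of finite tension, they all have the same $\rho$, and at most one value of $\Lambda$ admits such a state.*

What do these results imply for the proposals mentioned at the outset? The proofs apply at each value of the couplings separately. A pseudo-symmetry relates different values, so it cannot affect them. Under the conditions of the corollary, the theories that admit flat space lie on a single graph $\Lambda=-\rho(\text{other couplings})$. A pseudo-symmetry can at best move a theory along this graph, as Eq. (2) does along $J=-1$.

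The superfluid of Ref. 6 has scalar fields that grow linearly in $t$ and $x^i$, and it is homogeneous up to shifts of those fields. By Theorem 1, it cannot be an exact state of a local quantum theory containing these fields and obeying (I) and (II). The same holds for any homogeneous rolling field. Framids are excluded under the hypotheses of Theorem 3.

What if the state is only approximately flat? Suppose that the components of the trace-free part of $\langle T_{\mu\nu}\rangle$ are bounded by $w$ on the support of the sampling functions. Under (I′) and (II′), Eq. (10) holds for $N$ with $d=C(1+wR^4)$. Eq. (16) then gives, for $X$ localized in $|x^\mu|\le R$,

$$
|\langle\partial_\mu X\rangle|\le C\left(\frac1R+wR^3\right)\sigma(X). \tag{29}
$$

At $R=w^{-1/4}$, no observable in the cube changes faster than $Cw^{1/4}$ in units of its own uncertainty. The power of $w$ is optimal. A free massless scalar in the coherent state $\phi=\sqrt w\,t$ attains it, because its average over the cube has $\sigma\sim1/R$.

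For $w$ of order the critical density, $w^{1/4}$ is a few milli-eV and $R$ is about $0.1$ mm. Curvature is negligible at that distance, so it is reasonable to apply Eq. (29) to a smooth component of the universe. The milli-eV scale, which Ref. 2 associated with a dilaton mass, appears here as a limit on how fast such a component can evolve.

What about non-minimal couplings? A term coupling a scalar operator $\mathcal F$ to the Ricci scalar adds a multiple of $(\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu)\mathcal F$ to the source of gravity. Suppose that $\langle\mathcal F\rangle$ is bounded, so that the effective Planck mass is bounded. Two integrations by parts show that $\langle\epsilon\rangle$ is still bounded. Flatness entered Theorem 1 in no other way, so the theorem continues to hold.

Some such condition is necessary, as an example of Dolgov's type [3] shows. For a free massless scalar with curvature coupling $1/2$, the solution $\phi=a\cdot x$ has total stress tensor $\frac12a^2\eta_{\mu\nu}$. It cancels any $\Lambda$, but its contribution to the squared Planck mass grows quadratically in magnitude.

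The results have definite limits. The energy inequalities are hypotheses in interacting four-dimensional theories, and Weinberg's theorem for constant fields does not need them. Graviton loops and self-tuning to de Sitter space are not treated. A long-lived state that is not exactly flat is constrained only by Eq. (29). The derivative couplings to curvature of Ref. 4 need not obey (I). Four-form fluxes without membranes label vacua that no local operation or wall connects, so unimodular gravity and mechanisms based on global constraints [15] are unaffected. Nor do we exclude a true symmetry that fixes $\Lambda$ at the required value.

Within these limits, constancy of the fields need not be assumed. If all observers measure the same mean energy density, and that density is bounded below, the trace-free stress can fluctuate only weakly. That part of the stress tensor generates every translation, so the state cannot roll. A local mechanism that tunes continuously to flat space must therefore give up the lower bound on the energy density, a bounded Planck mass, or ordinary macroscopic fluctuations and response.

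[^1]: We use signature $(-+++)$ and $\hbar=c=1$, and set a fixed microscopic length to one. The Doppler factor of a boost of rapidity $\theta$ is $e^{|\theta|}$. The letter $C$ denotes constants that may depend on the state, the fixed sampling functions and $r$, but not on $R$, $n$, the origin, the admissible frame or the operators $X$.
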